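# Parent Hamiltonians and the Intersection Property for Arbitrary Matrix Product States

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the ground spaces of parent Hamiltonians of matrix product states (MPS) without any assumption on the tensor. For bond dimension $D$, interaction range $5D^3$ always suffices to make every ground state an MPS outside $5D^3$ sites at one end of the chain, and to bound the degeneracy by $D^4$. Whether this boundary effect is absent, that is, whether the tensor has the intersection property, is decidable, coNP-hard and in coMA. At a prescribed range, the same question is equivalent to the Skolem problem. The proofs combine combinatorics on words with linear recurrences. They also yield a decidable characterization of the MPS with boundary that are unique ground states of frustration-free Hamiltonians.

## 1 Introduction

A *matrix product state* describes a quantum spin chain by a tuple of $D\times D$ matrices, called a *tensor*, and a boundary condition. Varying the boundary condition gives a space $S_n$ of states on $n$ sites. The *parent Hamiltonian* of range $\ell$ penalizes every window of $\ell$ sites that leaves $S_\ell$. This construction is a standard source of solvable models and underlies the classification of one-dimensional phases [CPSV21]. It always has the MPS among its ground states, but it is informative only if one knows what the other ground states are. The tensor has the *intersection property* if, for a suitable range, there are no others.

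The intersection property is known for normal tensors and their direct sums [FNW92, Nac96, PVWC07, SCP10]. This is enough for periodic MPS, where off-diagonal blocks of the tensor can be discarded. It is not enough for general boundary conditions, which are needed for W states, domain walls, excitation ansätze and regular language states [FAPC25]. There, the intersection property has been proved for particular families, see e.g. [BN14]. The most general result we know is due to Garre-Rubio, Turzillo and Molnár [GTM25]. They introduce a sufficient condition called *stability*, and point out that it is not necessary and that, without the intersection property, the degeneracy need not be bounded. Other recent work concerns short ranges for normal tensors [SMP25, MKSB26] and a canonical form for MPS with boundary [FAPC25]. To our knowledge, it has remained open what the ground space of an arbitrary tensor is, and which tensors have the intersection property. In two dimensions, related questions are undecidable [Sca+20].

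This paper answers both questions. We (i) describe the ground space for every tensor; (ii) decide the intersection property and analyze the complexity of doing so; and (iii) determine which MPS can be made unique ground states by adding boundary terms.

For (i), put $L=5D^3$. We show that on long chains, all parent Hamiltonians of range at least $L$ have the same ground space. It consists of the states that look like an MPS both on the first $n-L$ sites and on the last $n-L$ sites. In particular, every tensor has an exact parent Hamiltonian on infinite and half-infinite chains. No frustration-free Hamiltonian that annihilates $S_n$ has a smaller ground space, unless its range is almost the whole chain.

For (ii), we show that the intersection property is decidable, coNP-hard and in coMA. Unless P = NP, no condition that can be checked in polynomial time is therefore both necessary and sufficient. Deciding the property at a *given* range is equivalent to the Skolem problem, whose decidability is a long-standing open question.

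For (iii), we prove that range $O(D^3)$ works whenever any range does, and that it is decidable whether one does.

The main text explains the arguments, and the appendix contains complete proofs.

## 2 Getting Started

Let $\Sigma$ be an alphabet of $d$ letters and $\mathcal H_n=(\mathbb C^d)^{\otimes n}$. We identify vectors in $\mathcal H_n$ with functions $\Sigma^n\to\mathbb C$. A *tensor* of *bond dimension* $D$ is a tuple $A=(A_i)_{i\in\Sigma}$ of complex $D\times D$ matrices. For a word $w=i_1\cdots i_n$, put $A_w=A_{i_1}\cdots A_{i_n}$. The *MPS space* is
$$S_n=\{\,w\mapsto \operatorname{tr}(XA_w)\mid X\in\mathbb C^{D\times D}\,\}\subseteq\mathcal H_n .$$
We have $\dim S_n\le D^2$ and $S_{a+b}\subseteq S_a\otimes S_b$. A *window* is a set of consecutive sites. A vector is *supported on* $U$ in a window if it lies in the corresponding space $\mathcal H_a\otimes U\otimes\mathcal H_b$.

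**Definition 1.** The *parent Hamiltonian* of range $\ell$ on $n\ge\ell$ sites is the sum, over all windows of length $\ell$, of the orthogonal projection onto the complement of $S_\ell$. Its *ground space* is its kernel
$$G^\ell_n=\bigcap_{a+b=n-\ell}\mathcal H_a\otimes S_\ell\otimes\mathcal H_b\ \supseteq\ S_n .$$
The tensor has the *intersection property at range $\ell$* if $G_n^\ell=S_n$ for all $n\ge\ell$. It has the *intersection property* if this holds for some $\ell$.

For $n\ge2$, define the *defect*
$$\delta_n=\dim\big((S_{n-1}\otimes\mathcal H_1)\cap(\mathcal H_1\otimes S_{n-1})\big)-\dim S_n\ \ge 0 .$$
For $n>\ell$ we have $G^\ell_n=(G^\ell_{n-1}\otimes\mathcal H_1)\cap(\mathcal H_1\otimes G^\ell_{n-1})$. Hence the intersection property holds at range $\ell$ iff $\delta_n=0$ for all $n>\ell$.

The following examples will show what can and cannot be expected in general. The second is a familiar way of encoding a recurrence in a graded algebra, cf. [BBL97, Pio19].

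**Example 2.**

(i) Let $D=2$, let $A_0$ be the identity and $A_1$ the matrix unit $E_{12}$. Then $S_n$ is spanned by $|0^n\rangle$ and the W state $W_n=\sum_j|0^j10^{n-j-1}\rangle$. The intersection property holds at range 2 [GTM25].

(ii) Let $M$ be an invertible $r\times r$ matrix, $\alpha\ne0$ a row vector, $\beta\ne0$ a column vector, and $u_m=\alpha M^m\beta$. On $\mathbb C\oplus\mathbb C^r\oplus\mathbb C$, put
$$A_x=\begin{pmatrix}0&\alpha&0\\0&0&0\\0&0&0\end{pmatrix},\quad A_y=\begin{pmatrix}0&0&0\\0&M&0\\0&0&0\end{pmatrix},\quad A_z=\begin{pmatrix}0&0&0\\0&0&\beta\\0&0&0\end{pmatrix}.$$
For $n\ge3$, we have $\delta_n=1$ if $u_{n-2}=0$, and $\delta_n=0$ otherwise. Thus $u_m=1+(-1)^m$ gives a tensor with $D=4$ that lacks the intersection property. For $N\ge1$, the sequence $u_m=m-N$ gives a tensor with $D=4$ that has it at range $N+2$ and at no smaller range.

(iii) For every $r$, there is a tensor with $D=3r$ such that $\dim G_n^\ell\ge r^4$ for all $n>\ell\geq 1$.

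It is convenient to work with the relations among the matrices, as in [BN14, MKSB26]. Let $F=\bigoplus_nF_n$ be the free algebra on $\Sigma$, where $F_n$ is spanned by the words of length $n$. Extend $w\mapsto A_w$ linearly to $F$, and put
$$V_n=\{A_f\mid f\in F_n\},\qquad I_n=\{f\in F_n\mid A_f=0\},\qquad I=\bigoplus_n I_n .$$
Then $I$ is a two-sided ideal. Let $J^\ell\subseteq I$ be the ideal generated by $I_0,\dots,I_\ell$, and let $J_n^\ell$ be its part of degree $n$. Products of subspaces always denote linear spans. We view $\mathcal H_n$ as the dual of $F_n$ and write $\perp$ for annihilators under this bilinear pairing.

**Lemma 3.** $S_n=I_n^\perp$, and $G_n^\ell=(J^\ell_n)^\perp$ for $n\ge\ell$.

So the intersection property says that $I$ is finitely generated.

## 3 Characterizing Ground Spaces

Fix a tensor $A$ and put $L=5D^3$. By Example 2(ii), the ideal $I$ can have generators of arbitrarily high degree. Our main result says that their effect is confined to the ends of the chain.

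**Theorem 4.** For every tensor and all $n\ge\ell\ge L$,
$$G_n^\ell\ \subseteq\ (S_{n-L}\otimes\mathcal H_L)\cap(\mathcal H_L\otimes S_{n-L}),$$
with equality if $n\ge\ell+2L$.

In terms of relations, we have to prove
$$I\,F_L+F_L\,I\ \subseteq\ J^L. \tag{$*$}$$
That is, every relation, however long, follows from short ones once it is padded by $L$ letters on either side. The proof has two steps. The first is a pumping lemma, which handles padding by a power.

**Lemma 5.** Let $u$ be a word of length $p\ge1$, let $\ell\ge p(D^2+D)$, and let $f\in F$ be homogeneous. If $A_fA_u^D=0$, then $fu^D\in J^\ell$. If $A_u^DA_f=0$, then $u^Df\in J^\ell$.

The idea is that right multiplication by $A_u$ embeds $V_nA_u^D$ into $V_{n+p}A_u^D$. Since dimensions are bounded, this embedding soon becomes onto. From then on, short relations allow us to trade $p$ letters of $f$ for one more copy of $u$, until $f$ itself is short.

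The second step shows that every padding reduces to paddings that contain such a power.

**Lemma 6.** Modulo $I_L$, every word of length $L$ is a linear combination of words that have a factor $u^D$ with $1\le|u|<2D$.

This lemma uses two classical ideas from ring theory. One is to count lexicographically least words, as in Bergman's gap theorem [KL00]. The other is Shirshov's rearrangement argument [Shi57], see also [BBL97]. Bergman's counting by itself would show that the degeneracy is bounded. Lemma 5 is what identifies the ground states.

**Corollary 7.** Let $\ell\ge L$.

1. $\dim G_n^\ell\le D^4$ for all $n\ge\ell$.
2. A state of the infinite or half-infinite chain has zero energy for the range-$\ell$ parent interaction iff, for all $n$, its restriction to every window of length $n$ is supported on $S_n$.
3. On a ring of $n\ge\ell+L$ sites, a vector has zero energy iff it is supported on $S_{n-L}$ in every arc of length $n-L$. These vectors form a space of dimension at most $D^4$.

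By Example 2(iii), the bound $D^4$ is optimal up to a constant factor.

One might hope to remove the additional ground states by using longer or position-dependent interactions. This is not possible.

**Theorem 8.** Let $n\ge3L$. Let $H$ be a sum of positive semidefinite terms on $n$ sites, each acting on a window of length at most $n-2L-2D$. If $S_n\subseteq\ker H$, then $G_n^L\subseteq\ker H$.

We obtain the following characterization. Point (b) says that the range-$L$ Hamiltonian is a parent Hamiltonian in the strict sense of [RMS26].

**Theorem 9.** The following are equivalent:

(a) $A$ has the intersection property;

(b) $G_n^L=S_n$ for all sufficiently large $n$;

(c) for all sufficiently large $n$, the space $S_n$ is the kernel of a sum of positive semidefinite terms acting on windows of length at most $n-2L-2D$.

In Example 2(ii), failure is caused by the first and last summand of the virtual space. Summands of this kind are the only possible cause. Bring the $A_i$ simultaneously into block triangular form with irreducible diagonal blocks. Say that $A$ has a *zero block* if some diagonal block vanishes in all $A_i$.

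**Proposition 10.** Every tensor without a zero block has the intersection property.

## 4 Transfer Matrices / Complexity

Theorem 9 fixes the range, but it still refers to infinitely many chain lengths. To obtain an algorithm, we express dimensions as ranks of Gram matrices. The entries of these matrices are linear in powers of the *transfer matrix* $\sum_iA_i\otimes\overline{A_i}$, and their ranks are governed by the next lemma.

**Lemma 11.** Let $T$ be an integer $e\times e$ matrix. One can compute in polynomial time a number $Q\geq1$, written in binary, with the following property. Let $P(n)$ be an $s\times s$ matrix whose entries are fixed integer linear forms in the entries of $T^n$, and let $r\ge e$. Then $t\mapsto\operatorname{rank}P(r+Qt)$ attains its maximum at all but at most $2e^s$ values $t\in\mathbb N$.

This is a quantitative form of the Skolem–Mahler–Lech theorem. The computability of a period goes back to Berstel and Mignotte [BM76]. We include a proof by Skolem's $p$-adic method because we need a singly exponential bound on the number of exceptions.

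It follows that $\delta_n$ is eventually constant on each residue class modulo $Q$. The constant can be found by evaluating $\delta_n$ at a random, exponentially large $n$ in the class.

**Theorem 12.** It is decidable whether a tensor with algebraic entries has the intersection property. For entries in $\mathbb Q(i)$ given in binary, the problem is in coMA. It is coNP-hard already for $d=3$ and entries in $\{0,1\}$.

The two bounds coincide if MA = NP, as is widely conjectured. The lower bound combines Example 2(ii) with the encoding of truth assignments by residues from [SM73, BP02].

The algorithm does not return a range at which the property holds, and there is a reason for this. The *Skolem problem* asks whether a given integer linear recurrence sequence has a zero.

**Theorem 13.** Deciding whether a tensor with algebraic entries has the intersection property at a given range $\ell$ is Turing equivalent to the Skolem problem. The Skolem problem already reduces to the case $\ell=2$, $d=3$.

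## 5 Boundary Terms / Unique Ground States

We now fix the boundary condition and consider the states $\psi_n(w)=\alpha A_w\beta$, for a row vector $\alpha$ and a column vector $\beta$. This covers the states $\operatorname{tr}(XA_w)$, at the price of squaring $D$. We assume that $(\alpha,A,\beta)$ is *minimal*: the rows $\alpha A_w$ span $\mathbb C^D$, and so do the columns $A_w\beta$. Unless all $\psi_n$ vanish, this can be achieved effectively without increasing $D$ [BR11].

**Definition 14.** The family $\psi$ is *locally determined* if there are positive semidefinite operators $h,h_{\rm left},h_{\rm right}$ on a fixed number of sites such that, for all sufficiently large $n$, we have $\psi_n\ne0$ and
$$\ker\Big(h_{\rm left}+\sum_jh_j+h_{\rm right}\Big)=\mathbb C\psi_n .$$
Here $h_j$ ranges over the translates of $h$, and the other two terms act at the ends.

There is a canonical candidate for such a Hamiltonian. Put
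$$S^\alpha_n=\{w\mapsto\alpha A_w\gamma\mid\gamma\in\mathbb C^D\},\qquad S^\beta_n=\{w\mapsto\gamma^{\mathsf T}A_w\beta\mid\gamma\in\mathbb C^D\}.$$
Add to the range-$\ell$ parent Hamiltonian the projections onto the complements of $S_\ell^\alpha$ and $S_\ell^\beta$, acting on the first and last window respectively. Let $K_n^\ell$ be the kernel of the result. It contains $\psi_n$.

**Theorem 15.** Let $k=5(D+2)^3$, and suppose that $\psi_n\ne0$ for all sufficiently large $n$. The following are equivalent:

(a) $\psi$ is locally determined;

(b) $K_n^k=\mathbb C\psi_n$ for all sufficiently large $n$;

(c) $(S^\alpha_{n-k}\otimes\mathcal H_k)\cap(\mathcal H_k\otimes S^\beta_{n-k})$ has dimension one for all sufficiently large $n$.

For algebraic entries, it is decidable whether a family is locally determined.

The proof turns $\alpha$ and $\beta$ into two additional letters and applies Theorem 4 to the enlarged tensor.

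**Example 16.** For the W state, the space in (c) contains both $W_n$ and $|0^n\rangle$. So the W state is not locally determined, in line with the stronger no-go theorem of [GT23].

Now take the domain wall state $\psi_n=\sum_{j=0}^n|0^j1^{n-j}\rangle$. Here $S_n^\alpha$ is spanned by $\psi_n$ and $|0^n\rangle$, and $S_n^\beta$ by $\psi_n$ and $|1^n\rangle$. For large $n$, a vector in the space in (c) has the form $\sum_ja_j|0^j1^{n-j}\rangle$ with $a_0=\dots=a_{n-k-1}$ and $a_{k+1}=\dots=a_n$. This family is therefore locally determined.

## 6 Conclusions

Injectivity, block-injectivity and stability are not needed to control the ground space of a parent Hamiltonian. Cubic range is enough for every tensor. What remains is a boundary effect of bounded size, and one can decide whether it occurs.

Three questions are left open. First, we do not know whether the exponent in $L=5D^3$ is optimal. For normal tensors, smaller ranges such as $O(D^2\log D)$ are known to suffice [MS19]. Second, there is the gap between coNP and coMA in Theorem 12. Third, Theorem 15 concerns interactions that do not depend on the chain length, and it would be interesting to allow such a dependence, as Theorem 8 does. We have made no claims about spectral gaps.

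## A Proofs for Section 2

**Proof for Example 2(ii).** For $n\ge2$, the only words of length $n$ whose matrix can be non-zero are
$$y^n,\qquad xy^{n-1},\qquad y^{n-1}z,\qquad xy^{n-2}z .$$
Their matrices lie in four different blocks. The first three are non-zero because $M$ is invertible and $\alpha,\beta\neq0$. The last has the single entry $u_{n-2}$. So $S_n$ is spanned by the basis vectors of the first three words, together with that of the fourth iff $u_{n-2}\ne0$.

Let $n\ge3$. The intersection in the definition of $\delta_n$ is spanned by the words whose prefix and suffix of length $n-1$ both give basis vectors of $S_{n-1}$. In such a word, $x$ can occur only first and $z$ only last. Hence these words are exactly the four listed above, which gives the stated value of $\delta_n$.

For $u_m=1+(-1)^m$, take $M=\operatorname{diag}(1,-1)$ and $\alpha=\beta^{\mathsf T}=(1,1)$. For $u_m=m-N$, take $M=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $\alpha=(1,0)$ and $\beta=(-N,1)^{\mathsf T}$. ∎

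**Proof for Example 2(iii).** Use three blocks of size $r$ and letters $y,x_{ab},z_{ab}$ for $1\le a,b\le r$. Let $A_y$ be the identity in block $(2,2)$. Let $A_{x_{ab}}$ and $A_{z_{ab}}$ be the matrix unit $E_{ab}$ in block $(1,2)$ and $(2,3)$, respectively. All other blocks are zero.

Reading off single entries of $A_w$ shows that $S_\ell$ contains $|y^\ell\rangle$, $|x_{ab}y^{\ell-1}\rangle$ and $|y^{\ell-1}z_{ab}\rangle$. So for $n>\ell$, all $r^4$ vectors $|x_{ab}\,y^{n-2}z_{a'b'}\rangle$ lie in $G_n^\ell$. ∎

**Proof of Lemma 3.** An element $f\in F_n$ annihilates $S_n$ iff $\operatorname{tr}(XA_f)=0$ for all $X$, that is, iff $f\in I_n$. Consequently $\mathcal H_a\otimes S_\ell\otimes\mathcal H_b=(F_aI_\ell F_b)^\perp$, and $G_n^\ell$ is the annihilator of $\sum_{a+b=n-\ell}F_aI_\ell F_b$. This sum equals $J_n^\ell$, because every window of length at most $\ell$ lies in one of length $\ell$. ∎

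## B Proofs for Section 3

**Proof of Lemma 5.** We prove the first statement. The second follows by reversing words and transposing matrices.

Put $C=A_u^D$. If $C=0$, then $u^D\in I_{pD}\subseteq J^\ell$ and we are done. So assume $C\ne0$. The matrices $A_u^D$ and $A_u^{D+1}$ have the same image. Therefore, for every matrix $X$,
$$XCA_u=0\quad\Longrightarrow\quad XC=0. \tag{1}$$

Let $U_n=V_nC$. Since $C$ commutes with $A_u$, we have $U_nA_u\subseteq U_{n+p}$. By (1), right multiplication by $A_u$ is injective on $U_n$. Thus
$$1=\dim U_0\le\dim U_p\le\dim U_{2p}\le\dots\le D^2 .$$
Hence there is a multiple $N$ of $p$ with $p\le N\le pD^2$ and $U_N=U_{N-p}A_u$.

This equality means that for every word $w$ of length $N$, there is $g\in F_{N-p}$ with
$$wu^D-gu^{D+1}\in I_{N+pD}\subseteq J^\ell .$$
Multiplying on the left by arbitrary words gives
$$F_nu^D\subseteq F_{n-p}\,u^{D+1}+J^\ell\qquad\text{for all }n\ge N. \tag{2}$$

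We now show by induction on $n$ that $f\in F_n$ and $A_fC=0$ imply $fu^D\in J^\ell$. If $n<N$, then $fu^D\in I_{n+pD}\subseteq J^\ell$. If $n\ge N$, then (2) gives $g\in F_{n-p}$ with $fu^D-gu^{D+1}\in J^\ell$. Since $J^\ell\subseteq I$, we get $A_gCA_u=A_fC=0$. By (1), $A_gC=0$. The induction hypothesis gives $gu^D\in J^\ell$, and hence $fu^D\in J^\ell$. ∎

**Proof of Lemma 6.** Order words of equal length lexicographically. Call $w$ *reduced* if $A_w$ is not in the span of the $A_{w'}$ with $|w'|=|w|$ and $w'<w$. The matrices of the reduced words of length $n$ form a basis of $V_n$. So there are at most $D^2$ such words, and they span $F_n$ modulo $I_n$. Factors of reduced words are reduced, because replacing a factor by a smaller word of the same length makes the whole word smaller.

It suffices to show that every reduced word $w$ of length $L$ has a factor $u^D$ with $1\le|u|<2D$. Number the positions from 0, and put $m=4D^3$.

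Since $m+D^2\le L$, the word $w$ has a factor of length $m$ starting at each of the positions $0,\dots,D^2$. These $D^2+1$ factors are reduced. So two of them coincide, say those at positions $i<j$. The factor $z=w[i,j+m)$ then has period $j-i$. Let $u$ be the primitive root of $w[i,j)$, that is, the shortest word of which it is a power, and let $p=|u|$. Then $p\le D^2$, and $z$ is a prefix of $uuu\cdots$ of length at least $m\ge4Dp$. In particular, $u^D$ is a factor of $w$.

Suppose that $p\ge2D$. The $p$ cyclic rotations of a primitive word are pairwise distinct, so we can choose rotations $v_1>v_2>\dots>v_{2D}$ of $u$. Among any $p$ consecutive positions of $uuu\cdots$, each rotation starts at one of them. Choose positions
$$t_1\in[0,p),\qquad t_{s+1}\in[t_s+p,\ t_s+2p)$$
such that $v_s$ starts at $t_s$. Then $t_{2D}+p\le4Dp$, so all these occurrences lie in $z$. Put $z_s=z[t_s,t_{s+1})$ for $s<2D$, and $z_{2D}=v_{2D}$. Each $z_s$ begins with $v_s$. The word $z_1\cdots z_{2D}$ is a factor of $w$ and is therefore reduced.

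Let $\sigma$ be a permutation of $\{1,\dots,2D\}$ other than the identity, and let $s$ be the least index it moves. Then $\sigma(s)>s$, so $v_{\sigma(s)}<v_s$. It follows that
$$z_{\sigma(1)}\cdots z_{\sigma(2D)}<z_1\cdots z_{2D}.$$
The Amitsur–Levitzki theorem [AL50] states that $\sum_\sigma\operatorname{sgn}(\sigma)X_{\sigma(1)}\cdots X_{\sigma(2D)}=0$ for all $D\times D$ matrices $X_1,\dots,X_{2D}$. Taking $X_s=A_{z_s}$ shows that $z_1\cdots z_{2D}$ is not reduced. This contradiction proves $p<2D$. ∎

**Proof of Theorem 4.** We first prove $(*)$. Let $f\in I$ be homogeneous. By Lemma 6, $F_L$ is spanned by $I_L$ and by words $v\,u^Dv'$ with $1\le|u|<2D$. Clearly $fI_L\subseteq J^L$. For the other spanning elements, note that
$$|u|(D^2+D)\le4D^3\le L\qquad\text{and}\qquad A_{fv}=0 .$$
Lemma 5 gives $fvu^D\in J^L$, and so $fvu^Dv'\in J^L$. Thus $IF_L\subseteq J^L$. The second part of Lemma 5 gives $F_LI\subseteq J^L$ in the same way.

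For $n\ge\ell\ge L$, we obtain $I_{n-L}F_L+F_LI_{n-L}\subseteq J_n^\ell$. Taking annihilators gives the claimed inclusion, by Lemma 3.

If $n\ge\ell+2L$, then every window of length $\ell$ lies within the first $n-L$ sites or within the last $n-L$ sites. Vectors of $S_{n-L}$ are supported on $S_\ell$ in every window of length $\ell$. This gives the converse inclusion. ∎

**Proof of Corollary 7.**

1. Since $\ell\ge L$, we have $G_n^\ell\subseteq S_L\otimes\mathcal H_{n-L}$. By Theorem 4, also $G_n^\ell\subseteq\mathcal H_L\otimes S_{n-L}$. Hence $G_n^\ell\subseteq S_L\otimes S_{n-L}$, which has dimension at most $D^4$.

2. The "if" direction is the case $n=\ell$. For the converse, extend a given window of length $n$ by $\ell$ sites in a direction in which the chain is infinite, say to the right. The restriction of a zero-energy state to the extended window is supported on
$$G^\ell_{n+\ell}\subseteq S_{n+\ell-L}\otimes\mathcal H_L\subseteq S_n\otimes\mathcal H_\ell .$$

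3. Every cyclic shift of a zero-energy vector lies in $G_n^\ell$. Theorem 4 gives the support condition, and Point 1 gives the dimension bound. Conversely, every arc of length $\ell$ lies in an arc of length $n-L$. ∎

**Proof of Theorem 8.** Let $Y_b\subseteq\mathbb C^D$ be the span of the columns of all matrices in $V_b$. Then $Y_0=\mathbb C^D$ and $Y_{b+1}=\sum_iA_iY_b$. This sequence is decreasing, and it is constant as soon as two consecutive terms agree. So it is constant from $b=D$ on. Hence, for every matrix $X$, we have $XV_b=0$ iff $XV_{\min(b,D)}=0$. The symmetric statement follows by using rows.

Each term of $H$ annihilates $S_n$, by positivity. Consider a term that acts on $m$ sites, with $a$ sites to its left and $b$ sites to its right. Its kernel is $(F_aRF_b)^\perp$ for some subspace $R\subseteq F_m$. Since this kernel contains $S_n$, we have $F_aRF_b\subseteq I$. By the first paragraph,
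$$F_{\min(a,D)}\,R\,F_{\min(b,D)}\subseteq I .$$
These relations have degree at most $m+2D\le\ell$, where $\ell=n-2L\ge L$. Thus $F_aRF_b\subseteq J^\ell$, and the term annihilates $G_n^\ell$. Finally, $G_n^\ell=G_n^L$ by Theorem 4. ∎

**Proof of Theorem 9.** Assume (a). The intersection property at one range implies it at all larger ranges, so it holds at some $\ell\ge L$. By Theorem 4, $G_n^L=G_n^\ell=S_n$ for $n\ge\ell+2L$. This is (b).

Assume (b). Since $G_n^L=(G^L_{n-1}\otimes\mathcal H_1)\cap(\mathcal H_1\otimes G_{n-1}^L)$, we get $\delta_n=0$ for all large $n$. This is (a).

That (b) implies (c) is immediate, and (c) implies (b) by Theorem 8. ∎

**Proof of Proposition 10.** We first find a homogeneous $c$ of positive degree such that $A_c$ is invertible.

Let $B=(B_i)_{i\in\Sigma}$ be a diagonal block, of size $s$. It is irreducible and non-zero. By Burnside's theorem, the $B_w$ with $w$ non-empty span $\mathbb C^{s\times s}$. There is a multilinear non-commutative polynomial that takes only scalar values on $\mathbb C^{s\times s}$ and does not vanish identically there [Raz73]. By multilinearity, it is non-zero on some tuple of matrices $B_w$. Substituting the corresponding words gives a homogeneous $c_B\in F$ of positive degree such that $B_{c_B}$ is a non-zero scalar matrix.

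After taking powers, all $c_B$ have the same degree $m$. Then each map $c\mapsto\det B_c$ is a non-zero polynomial function on $F_m$. So is their product $c\mapsto\det A_c$, and the required $c$ exists.

Put $C=A_c$. We have $V_nC\subseteq V_{n+m}$, and $C$ is invertible. So the numbers $\dim V_{jm}$ are non-decreasing in $j$, and they are bounded. Hence $V_N=V_{N-m}C$ for some $N\ge m$. It follows that
$$F_n\subseteq F_{n-m}\,c+J^N\qquad\text{for all }n\ge N .$$

We show $I_n\subseteq J^N$ by induction on $n$. This is clear for $n\le N$. For $n>N$ and $f\in I_n$, choose $g\in F_{n-m}$ with $f-gc\in J^N$. Then $A_gC=0$, so $g\in I_{n-m}\subseteq J^N$, and therefore $f\in J^N$. By Lemma 3, the intersection property holds at range $N$. ∎

## C Proofs for Section 4

We use Strassman's theorem [Cas86]. It states that a non-zero power series $\sum_ja_jt^j$ over $\mathbb Q_p$ with $a_j\to0$ has at most $j^*$ zeros in $\mathbb Z_p$, where $j^*$ is the largest index at which the valuation $v_p(a_j)$ is minimal.

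**Proof of Lemma 11.** Write the characteristic polynomial of $T$ as $x^a\chi(x)$ with $\chi(0)\ne0$, and let $g=\deg\chi$. If $g=0$, then $T^e=0$ and we take $Q=1$.

Otherwise, let $C$ be the companion matrix of $\chi$. Since $T^e\chi(T)=0$, the entries of $P(e+n)$ satisfy the recurrence given by $\chi$. They are therefore integer linear forms in the entries of $C^n$.

Let $p$ be the least odd prime that does not divide $\chi(0)$. It is polynomially bounded in the input size. Put
$$Q=|\mathrm{GL}_g(\mathbb Z/p^2\mathbb Z)|=p^{g^2}\prod_{i=0}^{g-1}(p^g-p^i).$$
Since $\det C=\pm\chi(0)$, we have $C^Q\equiv1\pmod{p^2}$.

Fix $r\ge e$, and let $\rho$ be the maximal rank of $P(r+Qt)$ over $t\in\mathbb N$. We may assume $\rho\geq1$. Let $u(t)$ be a $\rho\times\rho$ minor that is not identically zero. It suffices to show that $u$ has at most $2e^s$ zeros.

The minor is an integer form of degree $\rho$ in the entries of $(C^Q)^t$. Write $(C^Q)^{\otimes\rho}=1+p^2B$, where $B$ is an integer matrix of size $K=g^\rho\le e^s$. There is an integer linear form $\lambda$ such that
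$$u(t)=\lambda\big((1+p^2B)^t\big)=\sum_{j\ge0}c_j\,t(t-1)\cdots(t-j+1),\qquad c_j=\frac{p^{2j}\lambda(B^j)}{j!}.$$

Let $\nu=\min_jv_p(\lambda(B^j))$, which is finite. By the Cayley–Hamilton theorem, the minimum is attained at some $j_0<K$. Since $v_p(j!)\le j/2$, we have
$$v_p(c_j)\ge\nu+\tfrac32j\quad\text{for all }j,\qquad v_p(c_{j_0})<\nu+2K .$$
So $c_j\to0$, and the largest index $j^*$ that minimizes $v_p(c_j)$ satisfies $j^*<2K$.

The polynomials $t(t-1)\cdots(t-j+1)$ are monic with integer coefficients. Expanding them therefore gives a power series $\sum_ja_jt^j$ with $a_j\to0$, in which $j^*$ is again the largest index of minimal valuation. By Strassman's theorem, $u$ has fewer than $2K$ zeros. ∎

**From dimensions to ranks.** A *$k$-family* is a sequence of vectors $\xi_n\in\mathcal H_n$, $n\ge2k$, of the form
$$\xi_n(v\,w\,v')=\operatorname{tr}(Y_{v,v'}A_w)\qquad(|v|=|v'|=k),$$
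where the matrices $Y_{v,v'}$ do not depend on $n$. Let $E=\sum_iA_i\otimes\overline{A_i}$. Two $k$-families $\xi,\xi'$ have inner product
$$\sum_{v,v'}\operatorname{tr}\big((Y_{v,v'}\otimes\overline{Y'_{v,v'}})\,E^{n-2k}\big).$$
So if a space is spanned by a fixed finite list of $k$-families, its dimension is the rank of a Gram matrix whose entries are fixed linear forms in $E^{n-2k}$.

Suppose that all data lie in a number field of degree $\kappa$ that is closed under complex conjugation. Replace each field element by the rational $\kappa\times\kappa$ matrix of multiplication by it. This multiplies all ranks by $\kappa$. Clearing denominators then only rescales the Gram matrices. We arrive at the situation of Lemma 11, with one integer matrix $T$ of size $e=\kappa D^2$ for all Gram matrices.

**Proof of Theorem 12.** Put $U_n=S_{n-1}\otimes\mathcal H_1$ and $U_n'=\mathcal H_1\otimes S_{n-1}$. Then
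$$\delta_n=\dim U_n+\dim U_n'-\dim(U_n+U_n')-\dim S_n .$$
Each of the four spaces is spanned by at most $2dD^2$ explicit 1-families. For example, $U_n$ is spanned by those with $Y_{i,j}=XA_i$ for $j=j_0$ and $Y_{i,j}=0$ otherwise, where $X$ is a matrix unit and $j_0\in\Sigma$.

So $\kappa\,\delta_{n+2}$ is a signed sum of the ranks of four matrices as in Lemma 11. Padding with zeros, we may take their size to be $s=2\kappa dD^2$. Let $Q$ be given by the lemma, and put $Z=2e^s$. For each $r\in[e,e+Q)$ there is a number $\delta(r)$ such that
$$\delta_{r+2+Qt}=\delta(r)\qquad\text{for all but at most }4Z\text{ values of }t .$$
The tensor has the intersection property iff $\delta(r)=0$ for all these $r$.

*Decidability.* Each of the four maximal ranks is attained at some $t\le Z$. So every $\delta(r)$ is computable.

*Upper bound.* For entries in $\mathbb Q(i)$ we have $\kappa=2$, and both $Q$ and $Z$ have polynomially many bits. We give a Merlin–Arthur protocol for failure of the intersection property.

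Merlin sends $r$. Arthur picks $t$ uniformly below the least power of two that exceeds $40Z$, and he picks a random prime $q$ with polynomially many bits. Using repeated squaring, he computes the four ranks at $r+Qt$ modulo $q$. He accepts iff their signed sum is non-zero.

The value $t$ is exceptional with probability at most $1/10$. For each of the four matrices of positive rank, fix a non-zero minor of maximal size. These minors have at most exponentially many bits, and hence at most exponentially many prime divisors. If the polynomial bit length of $q$ is chosen large enough, then with probability at least $9/10$ the sampling of $q$ succeeds and $q$ divides none of them. In that case the ranks modulo $q$ are the true ranks. So Arthur obtains $\kappa\,\delta(r)$ with probability at least $4/5$, which proves that the protocol is complete and sound.

*Lower bound.* Take a 3-CNF formula with at least one clause and no tautological clauses. Assign the $i$-th prime $p_i$ to the $i$-th variable. A number $m$ encodes the assignment that makes this variable true iff $p_i$ divides $m$. By the Chinese remainder theorem, every assignment is encoded by infinitely many $m$.

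For a clause $c$, let $N_c$ be the product of the primes of its variables. Let $M_c$ be the cyclic shift on $\mathbb Z/N_c\mathbb Z$. Let $\alpha_c$ be the indicator vector of 0, and $\beta_c$ the indicator vector of the residues that falsify $c$. Let $M,\alpha,\beta$ be the direct sums over all clauses.

These data have polynomial size and entries in $\{0,1\}$. The matrix $M$ is invertible, and $\alpha,\beta\ne0$. Moreover, $u_m=\alpha M^m\beta$ is the number of clauses falsified by $m$. By Example 2(ii), the associated tensor has the intersection property iff $u$ has only finitely many zeros. This is the case iff the formula is unsatisfiable. ∎

**Proof of Theorem 13.** Let $u$ be an integer linear recurrence sequence. After testing and dropping finitely many initial terms, we may write $u_m=\alpha M^m\beta$ with $M$ invertible. We may also assume $u_0\ne0$, so that $\alpha,\beta\neq0$. By Example 2(ii), $u$ has no zero iff the associated tensor has the intersection property at range 2.

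Conversely, assume an oracle for the Skolem problem, and use the notation of the previous proof. For each $r$ and each of the four matrices, compute the maximal rank. If it is positive, compute a minor $u(t)$ of that size which is not identically zero.

By the proof of Lemma 11, this minor is an explicit integer linear recurrence sequence with finitely many zeros. Querying the oracle on its successive tails yields a point after which it has no zero. We thus obtain a bound beyond which $\delta_n$ equals the appropriate $\delta(r)$. The finitely many remaining values of $\delta_n$ can be computed directly. This decides whether $\delta_n=0$ for all $n>\ell$. ∎

## D Proofs for Section 5

**Proof of Theorem 15.** Write
$$\widehat K_n=(S^\alpha_{n-k}\otimes\mathcal H_k)\cap(\mathcal H_k\otimes S^\beta_{n-k}).$$

**Claim.** $K_n^\ell=\widehat K_n$ for all $\ell\ge k$ and $n\ge\ell+2k$.

We have $S^\alpha_{a+b}\subseteq S_a^\alpha\otimes S_b$ and $S_a^\alpha\subseteq S_a$, and symmetrically for $\beta$. Every window of length $\ell$ lies within the first or the last $n-k$ sites. Hence $\widehat K_n\subseteq K_n^\ell$.

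For the converse, add two letters $\triangleleft,\triangleright$ to $\Sigma$. Define a tensor $B$ on $\mathbb C\oplus\mathbb C^D\oplus\mathbb C$ as follows:

- $B_\triangleleft$ has $\alpha$ in block $(1,2)$;
- $B_i$ has $A_i$ in block $(2,2)$, for $i\in\Sigma$;
- $B_\triangleright$ has $\beta$ in block $(2,3)$.

All other blocks are zero. Choosing boundary matrices that read off the blocks $(2,2)$, $(1,2)$ and $(2,3)$ shows that the MPS space $S_\ell(B)$ contains
$$S_\ell,\qquad|\triangleleft\rangle\otimes S^\alpha_{\ell-1},\qquad S^\beta_{\ell-1}\otimes|\triangleright\rangle .$$

Let $\chi\in K_n^\ell$ and put $\chi'=|\triangleleft\rangle\otimes\chi\otimes|\triangleright\rangle$. By the inclusions just listed, $\chi'\in G_{n+2}^\ell(B)$. The tensor $B$ has bond dimension $D+2$, so Theorem 4 applies with $k$ in place of $L$. It shows that $\chi'$ is supported on $S_{n+2-k}(B)$ in the first $n+2-k$ sites.

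Hence, for each $v\in\Sigma^{k-1}$, there is a matrix $X$ such that for all $w\in\Sigma^{n+1-k}$,
$$\chi(wv)=\chi'(\triangleleft\,wv\,\triangleright)=\operatorname{tr}(XB_{\triangleleft w})=\alpha A_w\gamma ,$$
where $\gamma$ is block $(2,1)$ of $X$. Thus
$$\chi\in S^\alpha_{n+1-k}\otimes\mathcal H_{k-1}\subseteq S^\alpha_{n-k}\otimes\mathcal H_k .$$
The condition at the other end is symmetric. This proves the claim.

Since $\psi_n\in K_n^k$, the claim shows that (b) and (c) are equivalent. Clearly (b) implies (a).

Assume (a). Let $h,h_{\rm left},h_{\rm right}$ act on at most $m$ sites and satisfy Definition 14 for all $n\ge N$. Choose $\ell\ge\max(k,m,N)$.

By minimality, the matrices $A_{v'}\beta\alpha A_v$ span $\mathbb C^{D\times D}$, where $v,v'$ range over all words. So $S_\ell$ is spanned by the vectors $w\mapsto\alpha A_{vwv'}\beta$. Each of these arises from some $\psi_{n'}$ with $n'\ge N$ by fixing the letters outside a window of length $\ell$. It is therefore annihilated by every translate of $h$ inside that window.

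In the same way, $S_\ell^\alpha$ is spanned by the vectors $w\mapsto\alpha A_{wv'}\beta$, and these are annihilated by $h_{\rm left}$. Symmetrically, $h_{\rm right}$ annihilates $S_\ell^\beta$.

It follows that for $n\ge\ell$, the space $K_n^\ell$ is contained in the kernel of the given Hamiltonian, which is $\mathbb C\psi_n$. By the claim, $\widehat K_n=\mathbb C\psi_n$ for all large $n$. This is (c).

It remains to prove decidability. The spaces $S^\alpha_{n-k}\otimes\mathcal H_k$ and $\mathcal H_k\otimes S^\beta_{n-k}$, their sum, and $\mathbb C\psi_n$ are each spanned by an explicit finite list of $k$-families. By Lemma 11, their dimensions are eventually constant on each residue class modulo $Q$, and the constants are computable. So we can decide whether $\psi_n\ne0$ and $\dim\widehat K_n=1$ for all sufficiently large $n$. ∎
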